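\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Extremal sequences: a short proof]{A short proof of the characterization of extremal sequences for the Bellman function of the dyadic maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} Nikolidakis proved that a sequence is extremal for the Bellman function of the dyadic maximal operator exactly when it consists of approximate eigenfunctions. We obtain this theorem, for all $p>1$ and all trees, by integrating one pointwise form of Young's inequality. The argument also gives explicit stability estimates.

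\section{Introduction}

The dyadic maximal function of a locally integrable function $\phi$ on $\R^k$ is
\[
\cm_d\phi(x)=\sup\bigg\{\frac1{|Q|}\int_Q|\phi| : Q \text{ is a dyadic cube containing } x\bigg\}.
\]
More generally, a tree $\ct$ on a non-atomic probability space $(X,\mu)$ (see Section 2) gives rise to the operator
\begin{equation}\label{eq:M}
\cm_\ct\phi(x)=\sup\bigg\{\frac1{\mu(I)}\int_I|\phi|\,d\mu : x\in I\in\ct\bigg\}.
\end{equation}
For functions supported in a dyadic cube $Q$, the two operators agree on $Q$ when $\ct$ consists of the dyadic subcubes of $Q$. Both satisfy Doob's inequality, which for $\cm_\ct$ reads
\begin{equation}\label{eq:Doob}
\|\cm_\ct\phi\|_p\le\frac p{p-1}\|\phi\|_p,\qquad p>1.
\end{equation}

The Bellman function records how far \eqref{eq:Doob} improves when the mean of $\phi$ is also prescribed. For $0<f^p\le F$ it is
\[
B_p^\ct(f,F)=\sup\bigg\{\int_X(\cm_\ct\phi)^p d\mu:\ \phi\ge0,\ \int_X\phi\,d\mu=f,\ \int_X\phi^p d\mu=F\bigg\}.
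\]
Melas \cite{Mel1} showed that $B_p^\ct(f,F)=c^pF$, where $c=\omega_p(f^p/F)$ is the unique solution in $[1,p/(p-1)]$ of
\begin{equation}\label{eq:c}
pc^{p-1}-(p-1)c^p=f^p/F.
\end{equation}
Nikolidakis then described the sequences along which this supremum is approached.

\begin{thmA}[\cite{Nik1,Nik2}]
Let $p>1$, $0<f^p\le F$ and $c=\omega_p(f^p/F)$. Let $\phi_n\ge0$ be measurable functions with $\int_X\phi_n\,d\mu=f$ and $\int_X\phi_n^p\,d\mu=F$. Then $(\phi_n)_n$ is extremal for $B_p^\ct(f,F)$ if and only if
\[
\lim_n\int_X|\cm_\ct\phi_n-c\phi_n|^p\,d\mu=0.
\]
\end{thmA}

The original proof \cite{Nik1} treats $\ct$-good functions, those for which the supremum in \eqref{eq:M} is attained almost everywhere. It localizes the linearization of \cite{Mel1} and replaces $(\phi_n)_n$ by two auxiliary sequences.

A second proof, which dispenses with this restriction, is given in \cite[Section 4]{Nik2}. It is the simplest earlier proof known to us and the closest to ours. It starts from an inequality of Nikolidakis and Melas \cite{NM} (Lemma \ref{lem:mean} below) and deduces that H\"older's inequality for $\int\phi_n(\cm_\ct\phi_n)^{p-1}$ is asymptotically an equality. It then splits $X$ according to the sign of $\cm_\ct\phi_n-c\phi_n$ and transfers the asymptotic equality to each part. The ratio of the norms on each part is identified along a subsequence, and a separate argument handles the cases where $\phi_n$ vanishes on one of the parts.

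We keep the starting inequality, and replace all the later steps by the following observation. Let
\begin{equation}\label{eq:D}
D(a,b)=a^p-pab^{p-1}+(p-1)b^p,\qquad a\ge0,\ b>0,
\end{equation}
be the gap in Young's inequality. By \eqref{eq:c}, the starting inequality bounds $\int D(c\phi,\cm_\ct\phi)$ by a multiple of $c^pF-\int(\cm_\ct\phi)^p$. On the other hand, $D(a,b)$ controls $|a-b|^p$ pointwise, up to an arbitrarily small multiple of $b^p$. Integrating proves the theorem, with no decomposition of $X$, no subsequences and no case distinctions.

The two ingredients are not new in themselves. In particular, the idea of measuring distance in $L^p$ by the gap in Young's inequality appears in Hanche-Olsen's proof of uniform convexity \cite{HO} and in Aldaz's stability version of H\"older's inequality \cite{Ald}. Our contribution is to combine them, and we prove both in full. We also mention that Melas \cite{Mel2} gave a quantitative form of Theorem A for $p\ge2$, and that stability for weighted maximal inequalities is studied in \cite{KO}. Our argument gives explicit estimates for every $p>1$ (Corollary \ref{cor:rate}).

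\section{Preliminaries}

We use the setting of \cite{Mel1,Nik1}.

\begin{Def}
A \emph{tree} on $(X,\mu)$ is a family $\ct=\bigcup_{m\ge0}\ct_{(m)}$ of sets of positive measure such that
\begin{enumerate}
\item[i)] $\ct_{(0)}=\{X\}$;
\item[ii)] $\ct_{(m+1)}$ is obtained by partitioning each member of $\ct_{(m)}$ into at least two, and at most countably many, measurable sets;
\item[iii)] $\sup_{I\in\ct_{(m)}}\mu(I)\to0$ as $m\to\infty$.
\end{enumerate}
\end{Def}

Thus $\ct$ is countable, any two of its members are nested or disjoint, and each member lies in only finitely many others.

\begin{Def}
A sequence of functions $\phi_n\ge0$ with $\int_X\phi_n\,d\mu=f$ and $\int_X\phi_n^p\,d\mu=F$ is \emph{extremal} if $\int_X(\cm_\ct\phi_n)^p\,d\mu\to c^pF$, where $c$ is given by \eqref{eq:c}.
\end{Def}

The value of $B_p^\ct$ explains this terminology but plays no part in the proof. We use \eqref{eq:Doob} only to know that $\cm_\ct\phi\in L^p$ whenever $\phi\in L^p$.

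\section{Characterization of the extremal sequences}

The first lemma is Doob's usual computation, with the mean of $\phi$ retained \cite{NM}.

\begin{lem}\label{lem:mean}
Let $0\le\phi\in L^p(X,\mu)$, $f=\int_X\phi\,d\mu>0$ and $u=\cm_\ct\phi$. Then
\begin{equation}\label{eq:mean}
p\int_X\phi u^{p-1}d\mu\ \ge\ (p-1)\int_Xu^p\,d\mu+f^p .
\end{equation}
\end{lem}

\begin{proof}
For $\la>0$, the set $\{u>\la\}$ is the disjoint union of the maximal $I\in\ct$ on which the average of $\phi$ exceeds $\la$. For $\la<f$ it is all of $X$. Hence
\[
\int_{\{u>\la\}}(\phi-\la)\,d\mu\ \ge\ \max(f-\la,0).
\]
Multiply by $p(p-1)\la^{p-2}$ and integrate over $\la>0$. The right side gives $f^p$. The left side gives $\int_X\big(p\phi u^{p-1}-(p-1)u^p\big)d\mu$ by Fubini's theorem, which applies because $\phi,u\in L^p$.
\end{proof}

The second lemma concerns only the function \eqref{eq:D}; compare \cite{HO}.

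\begin{lem}\label{lem:young}
For every $\e>0$ there is a constant $K=K(p,\e)>0$ such that
\[
|a-b|^p\le\e^pb^p+K\,D(a,b)\qquad\text{for all } a\ge0,\ b>0 .
\]
\end{lem}

\begin{proof}
By homogeneity we may take $b=1$. The function $D(a,1)=a^p-pa+p-1$ is strictly convex and vanishes, together with its derivative, at $a=1$. It is therefore positive for $a\neq1$. So $|a-1|^p/D(a,1)$ is continuous on the closed set $\{a\ge0:|a-1|\ge\e\}$. As it tends to $1$ at infinity, it is bounded there by some $K$. For the remaining $a$ we have $|a-1|^p\le\e^p$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\phi\ge0$ satisfy $\int_X\phi\,d\mu=f$ and $\int_X\phi^p\,d\mu=F$, and put $u=\cm_\ct\phi$, so that $u\ge f>0$. By Lemma \ref{lem:mean},
\begin{align}
\int_XD(c\phi,u)\,d\mu
&=c^pF-cp\int_X\phi u^{p-1}d\mu+(p-1)\int_Xu^p\,d\mu\notag\\
&\le c^pF-cf^p-(p-1)(c-1)\int_Xu^p\,d\mu\notag\\
&=(p-1)(c-1)\bigg(c^pF-\int_Xu^p\,d\mu\bigg).\label{eq:key}
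\end{align}
The last step uses \eqref{eq:c} in the form $cf^p=\big(p-(p-1)c\big)c^pF$.

Suppose that $(\phi_n)_n$ is extremal, and write $u_n=\cm_\ct\phi_n$. For any $\e>0$, Lemma \ref{lem:young} and \eqref{eq:key} give
\[
\int_X|u_n-c\phi_n|^pd\mu\le\e^p\int_Xu_n^p\,d\mu+K(p-1)(c-1)\bigg(c^pF-\int_Xu_n^p\,d\mu\bigg).
\]
The right side tends to $\e^pc^pF$. Since $\e$ is arbitrary, the left side tends to $0$.

Conversely, if $\|u_n-c\phi_n\|_p\to0$, then the triangle inequality gives $\|u_n\|_p\to cF^{1/p}$, because $\|c\phi_n\|_p=cF^{1/p}$ for every $n$. Thus $(\phi_n)_n$ is extremal.
\end{proof}

This completes the proof of the main theorem. Using explicit lower bounds for $D$ in place of Lemma \ref{lem:young}, we also obtain a rate of convergence.

\begin{cor}\label{cor:rate}
Let $\phi\ge0$ satisfy $\int_X\phi\,d\mu=f>0$ and $\int_X\phi^p\,d\mu=F<\infty$, and let $c=\omega_p(f^p/F)$. If $\int_X(\cm_\ct\phi)^pd\mu=(1-\eta)c^pF$ with $\eta\ge0$, then
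\[
\frac1{c^pF}\int_X|\cm_\ct\phi-c\phi|^p\,d\mu\le
\begin{cases}
(p-1)(c-1)\eta, & p\ge2,\\[2pt]
2\big((c-1)\eta/p\big)^{p/2}, & 1<p<2.
\end{cases}
\]
\end{cor}

\begin{proof}
Write $u=\cm_\ct\phi$, and note that $D(b,b)=0$ and $\partial_aD(a,b)=p(a^{p-1}-b^{p-1})$.

If $p\ge2$, then $|a^{p-1}-b^{p-1}|\ge|a-b|^{p-1}$. Integration in $a$ gives $D(a,b)\ge|a-b|^p$, and the claim follows from \eqref{eq:key}.

If $1<p<2$, Taylor's formula gives $D(a,b)\ge\frac{p(p-1)}2(a-b)^2\max(a,b)^{p-2}$. Put $w=\max(c\phi,u)$, so that $\int_Xw^pd\mu\le2c^pF$. By H\"older's inequality and \eqref{eq:key},
\begin{align*}
\int_X|u-c\phi|^pd\mu
&\le\bigg(\int_X(u-c\phi)^2w^{p-2}d\mu\bigg)^{p/2}\bigg(\int_Xw^pd\mu\bigg)^{1-p/2}\\
&\le\bigg(\frac{2(c-1)\eta}{p}\,c^pF\bigg)^{p/2}(2c^pF)^{1-p/2},
\end{align*}
which is the stated bound.
\end{proof}

Finally, the tree enters only through \eqref{eq:mean}, so the same proof applies to the Hardy operator. Let $g\ge0$ be non-increasing and in $L^p(0,1)$, with integral $f>0$, and let $u(t)=\frac1t\int_0^tg$. Then $u\ge f$, and $u\in L^p$ by Hardy's inequality. Moreover $(tu^p)'=pgu^{p-1}-(p-1)u^p$ almost everywhere, and $tu(t)^p\le\int_0^tg^p\to0$ as $t\to0$. Hence \eqref{eq:mean} holds with equality, with $g$ in place of $\phi$. This gives the Hardy operator version of Theorem A \cite[Theorem 1]{Nik2} without the rearrangement construction used there.

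\end{document}
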